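\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Uniform asymptotic expansions for linear differential systems at turning points of arbitrary degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The comparison equation method is extended to analytic linear systems of any order having a large parameter $u$ and generically distinct characteristic roots. Any number of turning points, of any degeneracy, may coalesce. In a full neighbourhood of these points, and for all $\arg(u)$, every solution is exactly the product of a slowly varying matrix and a canonical function, which is determined by polynomial data and has finitely many variables and parameters. For a scalar equation of order $n$ there are $n$ variables, the number of parameters is the Milnor number of the characteristic curve, and neither number can be lowered in general. The reduction extends to systems with slow variables, such as the Orr-Sommerfeld equation, and to turning points that coalesce with a regular singularity. For inhomogeneous equations with rapidly varying forcing it gives expansions in incomplete Airy and cuspoid integrals, which generalise those involving Scorer functions.
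\end{abstract}

\section{Introduction}
\label{sec1}

Many uniform approximations of special functions are found by comparing a differential equation with a simpler one having the same turning points. Here we carry out such a comparison for the general linear system
\begin{equation} \label{01}
\frac{dY}{dz}=uM(z,\alpha)Y,
\end{equation}
where $u$ is large and complex, $\alpha$ is a vector of parameters, and the $n\times n$ matrix $M$ is analytic near $z=0$, $\alpha=0$. The turning points are the zeros of the discriminant of the characteristic polynomial of $M$. We assume only that this discriminant does not vanish identically when $\alpha=0$. Thus any number of turning points may merge at the origin as $\alpha\to0$, and the Jordan form of $M(0,0)$ is arbitrary.

For second order equations the local theory is classical. A Liouville transformation leads to Airy functions at a simple turning point, and to Bessel functions at a simple pole \cite[Chaps. 11 and 12]{Olver}. Two coalescing turning points give parabolic cylinder functions \cite{Olver75,Dunster25}, and a turning point coalescing with a double pole gives Bessel functions again \cite{BD}. Sibuya \cite{Sibuya} proved that, however many turning points coalesce, the equation can be transformed in a full neighbourhood of them into one with a polynomial coefficient.

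Inhomogeneous equations already lie outside this theory, since the forcing term counts as a third unknown. Dunster \cite{Dunster20} obtained uniform Scorer function expansions for a simple turning point and slowly varying forcing, and in \cite{Dunster21} he applied them to the Lommel, Anger-Weber and Struve functions. With the argument written as $\nu e^{z}$, Lommel's equation is
\begin{equation} \label{02}
y''+\nu^{2}\left(e^{2z}-1\right)y=\nu^{\mu+1}e^{(\mu+1)z},
\end{equation}
and the expansions of \cite{Dunster21} hold for large $\nu$ and bounded $\mu$. When $\mu$ grows with $\nu$ the forcing has a phase of its own. This illustrates the basic obstacle for $n\geq3$. The $n$ phase integrals of (\ref{01}) are arbitrary functions, whereas an exponential factor and a change of independent variable can normalise only two of them.

Uniform reduction at turning points is a central theme of Wasow's monograph \cite{Wasow}. Beyond the second order it has been achieved for particular classes, among them third order equations studied by Langer \cite{Langer} and equations of Orr-Sommerfeld type \cite{LR}; see also \cite{Anyanwu,AK}. Hirose \cite{Hirose} gave a WKB-theoretic transformation to the Pearcey system for certain integrable $3\times3$ systems in two variables. The closest general results are microlocal. Colin de Verdi\`ere \cite{CdV} constructed formal versal deformations of scalar semiclassical operators, and Garay \cite{Garay} proved that the series involved are of Gevrey type. These classify symbols up to quantised canonical transformations, and do not provide representations of the solutions of (\ref{01}). To our knowledge no reduction of (\ref{01}) to a finite-parameter family of approximants has been available for general turning points when $n\geq3$.

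We obtain one by using $n$ Liouville variables. Our main result, Theorem \ref{thm:main}, states that the solutions of (\ref{01}) are exactly
\begin{equation} \label{03}
Y=G(z,\alpha,u)\,\Psi\bigl(\zeta_{0}(z,\alpha),\ldots,\zeta_{n-1}(z,\alpha);c(\alpha,u);u\bigr).
\end{equation}
The $\zeta_{j}$ are analytic, and $G$ and the finite vector $c$ have uniform expansions in inverse powers of $u$ with factorial error bounds. The approximant $\Psi$ is a canonical continuation, to $n$ variables, of the solutions of a system with polynomial coefficients. If the discriminant has a zero of order $\kappa$, this system depends only on the Taylor polynomial of $M(z,0)$ of degree $4\kappa$. The neighbourhood of validity contains all the coalescing turning points, is independent of $u$, and need not be divided into sectors.

A second form of the result, Theorem \ref{thm:two}, involves ordinary differential equations only. Up to an exponentially small relative error, the transition matrix of (\ref{01}) between any two points of the neighbourhood is that of a polynomial system of degree at most $4\kappa+4$. This is a counterpart, for differential systems, of the reduction of an integral to one with a polynomial phase \cite{CFU}.

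Our results are local, and unlike \cite{Dunster20} we do not give numerical values for the constants in the error bounds. Irregular singularities, and fast characteristic roots that coincide identically, are not covered.

The paper is arranged in the following way. In section \ref{sec2} we enlarge the class (\ref{01}) to admit slow variables and a regular singularity, and construct the canonical functions. The general theorems are proved in section \ref{sec3}, along with a criterion for when a given family of special functions can serve as approximants. In section \ref{sec4} we find the least possible numbers of variables and parameters for scalar equations. It follows that the traditional method, with a single change of variable, cannot succeed in general when $n\geq3$. In section \ref{sec5} we treat inhomogeneous equations with rapidly varying forcing.

\section{Comparison systems: Definitions and construction}
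\label{sec2}

Fix integers $n\geq2$, $0\leq l<n$ and $\sigma\in\{0,1\}$, and write
\begin{equation} \label{04}
\epsilon=\frac{1}{u},\qquad \vartheta=z^{\sigma}\frac{d}{dz},\qquad \Lambda=\diag(\epsilon I_{l},I_{n-l}).
\end{equation}
We study the system
\begin{equation} \label{05}
\epsilon\vartheta Y=\Lambda M(z,\alpha)Y,
\end{equation}
where $M$ is analytic near the origin. It has $l$ slow variables, it has a regular singularity if $\sigma=1$, and it is (\ref{01}) if $l=\sigma=0$. One component of $\alpha$ may later be set equal to $1/u$, or to a positive power of this, so $M$ is in effect allowed to depend on $u$.

Matrices are divided into four blocks in the same way as $\Lambda$. When $l=0$ the $(2,2)$ block is the whole matrix. We put $M^{0}(z)=M(z,0)$ and assume the following throughout.

\begin{hypothesis} \label{hyp}
For all small $z\neq0$ the eigenvalues of $M^{0}_{22}(z)$ are distinct, and if $l>0$ they are also nonzero. If $\sigma=1$ then $M^{0}_{22}(0)$ is nilpotent.
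\end{hypothesis}

For example, the Orr-Sommerfeld equation has the form $\epsilon^{2}w''''=f_{2}w''+f_{1}w'+f_{0}w$. It is covered by taking $Y=(w,w',w'',\epsilon w''')^{T}$ and $l=2$, provided $f_{2}(z,0)\not\equiv0$. The equation $z^{2}w''=(u^{2}f+g)w$, with $f(0,0)=0$ and $f(z,0)\not\equiv0$, is covered by taking $Y=(w,\epsilon zw')^{T}$ and $\sigma=1$. This includes a simple pole, and turning points coalescing with a double pole.

When $l=0$ we may fix any unital algebra $\mathfrak{A}$ of $n\times n$ matrices that contains the values of $M$. All coefficient and transformation matrices in this section and the next are then understood to lie in $\mathfrak{A}$. This is used only in section \ref{sec5}. Norms of vectors and matrices are Euclidean unless stated otherwise, $C$ denotes various constants, and $T_{d}F$ is the Taylor polynomial of $F$ of degree $d$ at the origin. We shrink neighbourhoods, and increase the lower bound on $|u|$, finitely many times without comment.

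Let $F(x,u)$ be analytic in $x$, in a fixed neighbourhood of the origin, for each sufficiently large complex $u$. We call $F$ \emph{slowly varying} if there are analytic functions $F_{s}(x)$ such that, uniformly in $x$ and $\arg(u)$,
\begin{equation} \label{06}
\left|F(x,u)-\sum_{s=0}^{k-1}\frac{F_{s}(x)}{u^{s}}\right|\leq\frac{C^{k+1}k!}{|u|^{k}}\qquad(k=0,1,2,\ldots).
\end{equation}
Optimal truncation then leaves an exponentially small error. We do not require analyticity in $u$. Clearly $u(F-F_{0})$ is slowly varying if $F$ is, and so is any function that is $\mathcal{O}(e^{-\eta|u|})$ with $\eta>0$. We shall use the following characterisation.

\begin{lemma} \label{lem:slow}
$F$ is slowly varying if and only if there are constants $\epsilon_{0}>0$ and $\theta\in(0,1)$, and functions $F^{(N)}(x,\epsilon)$ $(N\geq1)$ that are analytic and uniformly bounded for $|\epsilon|\leq\epsilon_{0}/N$, such that
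\begin{equation} \label{07}
\left|F-F^{(N)}\right|\leq C\theta^{N}\qquad(0<|\epsilon|\leq\epsilon_{0}/N).
\end{equation}
Consequently, if $F$ is slowly varying and $\Xi$ is analytic near $(0,F_{0}(0),0)$, then $\Xi(x,F,\epsilon)$ is slowly varying.
\end{lemma}

\begin{proof}
Given (\ref{06}), take for $F^{(N)}$ the sum of the first $N$ terms. Conversely, assume (\ref{07}) and put $D_{1}=F^{(1)}$ and $D_{N}=F^{(N)}-F^{(N-1)}$. Then $|D_{N}|\leq C\theta^{N}$, so the coefficient of $\epsilon^{s}$ in $D_{N}$ is bounded by $C\theta^{N}(N/\epsilon_{0})^{s}$. Let $F_{s}$ be the sum of these coefficients over $N$.

Fix $|\epsilon|\leq\epsilon_{0}/2$ and write $y_{N}=2N|\epsilon|/\epsilon_{0}$. If $y_{N}\leq1$, the remainder after $k$ terms of the Taylor series of $D_{N}$ is at most $2C\theta^{N}y_{N}^{k}$. If $y_{N}>1$, the sum of the first $k$ terms has this same bound. Also $F-\sum_{y_{N}\leq1}D_{N}=\mathcal{O}(\theta^{N'})$, where $N'$ is the first index with $y_{N'}>1$. The left side of (\ref{06}) is therefore $\mathcal{O}(\sum_{N}\theta^{N}y_{N}^{k})$, and (\ref{06}) follows from $\sum_{N}\theta^{N}N^{k}\leq C^{k+1}k!$.

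For the last assertion use the functions $\Xi(x,F^{(N+N_{0})},\epsilon)$, with $N_{0}$ large and fixed.
\end{proof}

We now describe the approximants. Let $\zeta=(\zeta_{j})_{j\in J}$ be finitely many variables, with $1\in J$. Put $\vartheta_{1}=\zeta_{1}^{\sigma}\partial/\partial\zeta_{1}$, and $\vartheta_{j}=\partial/\partial\zeta_{j}$ for $j\neq1$. A \emph{comparison system}, with parameters $c\in\mathbb{C}^{p}$, is a completely integrable system
\begin{equation} \label{08}
\epsilon\vartheta_{j}\Psi=\Lambda\Omega_{j}(\zeta,c,\epsilon)\Psi\qquad(j\in J),
\end{equation}
whose matrices $\Omega_{j}$ are analytic in a polydisk about the origin (infinite radii are allowed). The points $\iota(s)$, at which $\zeta_{1}=s$ and the other variables vanish, form the \emph{axis}.

\begin{definition} \label{def:red}
The system (\ref{05}) \emph{reduces} to (\ref{08}) if there are an analytic function $\zeta(z,\alpha)$, and slowly varying functions $c(\alpha,u)$ and $G(z,\alpha,u)$, such that
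\begin{equation} \label{09}
Y=G(z,\alpha,u)\,\Psi\bigl(\zeta(z,\alpha);c(\alpha,u);u\bigr)
\end{equation}
satisfies (\ref{05}) for every solution $\Psi$ of (\ref{08}). The leading coefficient $G_{0}$ must be invertible, $(\zeta,c_{0},0)$ must lie in the polydisk, and if $\sigma=1$ then $\zeta_{1}/z$ must be analytic and nonzero.
\end{definition}

Since $G$ is invertible, (\ref{09}) gives all solutions of (\ref{05}).

Every ordinary differential system has a natural extension to a comparison system. To define it, take
\begin{equation} \label{10}
J=\{0,1,\ldots,n-1\}\quad(l=0),\qquad J=\{1,2,\ldots,n-l\}\quad(l>0),
\end{equation}
and form from a single matrix $\Omega$ the matrices
\begin{equation} \label{11}
\Omega_{0}=I,\qquad \Omega_{j}=\Omega(\Lambda\Omega)^{j-1}\quad(j\geq1).
\end{equation}
The next construction is related to the unfoldings of connections in \cite{HM}, which also rest on the Cauchy-Kovalevskaya theorem. No cyclic vector is needed here.

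\begin{lemma} \label{lem:can}
Let $B(s,c)$ be analytic and bounded for $|s|<s_{0}$ and small $c$. Then the problem
\begin{equation} \label{12}
\vartheta_{j}\Omega=\vartheta_{1}\Omega_{j}\quad(j\in J),\qquad \Omega(\iota(s),c,\epsilon)=B(s,c),
\end{equation}
has a unique analytic solution. It is defined and bounded on a polydisk in $(\zeta,\epsilon)$, where the polydisk and the bound depend only on $n$, $s_{0}$ and the bound for $B$. With this $\Omega$, (\ref{08}) is completely integrable.
\end{lemma}

\begin{proof}
The equation with $j=0$ says that $\Omega$ is independent of $\zeta_{0}$. Treat the entries of $\Omega,\vartheta_{1}\Omega,\vartheta_{1}^{2}\Omega,\ldots$ as indeterminates. For $j\geq1$ let $D_{j}$ be the derivation that commutes with $\vartheta_{1}$ and satisfies $D_{j}\Omega=\vartheta_{1}\Omega_{j}$. With $A=\Lambda\Omega$ we have $\Lambda\Omega_{j}=A^{j}$, and so
\begin{equation} \label{13}
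D_{j}\left(A^{k}\right)=\sum_{i=0}^{k-1}\sum_{i'=0}^{j-1}A^{i+i'}(\vartheta_{1}A)A^{j+k-2-i-i'}.
\end{equation}
This is symmetric in $j$ and $k$. Hence $D_{j}\Omega_{k}=D_{k}\Omega_{j}$ for $\epsilon\neq0$, and by continuity for $\epsilon=0$. On applying $\vartheta_{1}$ we see that the $D_{j}$ commute. The formal series $\exp(\sum_{j\geq2}\zeta_{j}D_{j})\Omega$, evaluated at $\Omega=B(\zeta_{1},c)$, therefore satisfies all of (\ref{12}).

This series is also the unique result of solving the Cauchy problems in $\zeta_{2},\zeta_{3},\ldots$ one after another. Each is quasilinear and of the first order. The Cauchy-Kovalevskaya theorem gives convergence, and its proof by majorants gives the stated uniformity. Finally, the matrices $A^{j}$ commute and $\vartheta_{j}(A^{k})=\vartheta_{k}(A^{j})$, which implies complete integrability.
\end{proof}

We call this comparison system the \emph{canonical system of $B$}. Its solutions are the continuations off the axis of the solutions of $\epsilon s^{\sigma}d\Psi/ds=\Lambda B(s,c)\Psi$, and so they satisfy the same connection formulas. When $l=0$, $\Omega$ is independent of $u$ and the system is simply $\vartheta_{j}\Psi=u\Omega^{j}\Psi$. If also $n=2$ then $\Psi$ is $e^{u\zeta_{0}}$ times a function of $\zeta_{1}$, and (\ref{09}) is the traditional form of a uniform approximation.

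\section{Asymptotic expansions for general systems}
\label{sec3}

Fix a comparison system (\ref{08}). Our unknown is a triple $U=(h,\phi,c)$, consisting of a matrix $h(z)$, functions $\phi_{j}(z)$ ($j\in J$) and a constant vector $c$. We put $\zeta_{j}=\phi_{j}$ for $j\neq1$, and
\begin{equation} \label{14}
\zeta_{1}=z+\phi_{1}\quad(\sigma=0),\qquad \zeta_{1}=ze^{\phi_{1}}\quad(\sigma=1).
\end{equation}
Let $h^{\flat}$ be $h$ with its $(1,2)$ block multiplied by $\epsilon$, let $h^{\sharp}$ be $h$ with its $(2,1)$ block multiplied by $\epsilon$, and let $\hat{h}=\diag(h_{11},0)$. When $l=0$ we have simply $h^{\flat}=h^{\sharp}=h$ and $\hat{h}=0$. In all cases $h^{\flat}\Lambda=\Lambda h^{\sharp}$ and $\epsilon h^{\flat}=\Lambda\{\hat{h}+\epsilon(h-\hat{h})\}$. Thus $\tilde{Y}=(I+h^{\flat})\Psi(\zeta;c;u)$ satisfies
\begin{equation} \label{15}
\epsilon\vartheta\tilde{Y}-\Lambda M\tilde{Y}=\Lambda\left\{\mathcal{F}(U,\alpha,\epsilon)+\epsilon\vartheta\mathcal{T}U\right\}\Psi,
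\end{equation}
where $\mathcal{T}U=h-\hat{h}$ and, with each $\Omega_{j}$ evaluated at $(\zeta,c,\epsilon)$,
\begin{equation} \label{16}
\mathcal{F}=\vartheta\hat{h}+\left(I+h^{\sharp}\right)\Bigl\{\Omega_{1}+\sum_{j\in J}(\vartheta\phi_{j})\Omega_{j}\Bigr\}-M\left(I+h^{\flat}\right).
\end{equation}

Put $B^{0}(z)=\Omega_{1}(\iota(z),0,0)$. At $(U,\alpha,\epsilon)=0$ the value of $\mathcal{F}$ and its derivative with respect to $U$ are
\begin{equation} \label{17}
\mathcal{F}(0)=B^{0}-M^{0},\qquad \mathcal{F}'(0)U=LU+\left(B^{0}-M^{0}\right)h^{\flat},
\end{equation}
where, with all terms evaluated at $\zeta=\iota(z)$ and with the parameters and $\epsilon$ equal to zero,
\begin{equation} \label{18}
LU=\vartheta\hat{h}+h^{\sharp}B^{0}-B^{0}h^{\flat}+\sum_{j\in J}\left\{(\vartheta\phi_{j})\Omega_{j}+\phi_{j}\vartheta_{j}\Omega_{1}\right\}+\sum_{i=1}^{p}c_{i}\frac{\partial\Omega_{1}}{\partial c_{i}}.
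\end{equation}
We first show that a good enough right inverse of $L$ yields an exact reduction, and then we construct such inverses.

Let $\mathcal{Y}_{r}$ be the space of bounded analytic matrices in $|z|<r\leq1$, with the supremum norm $\|\cdot\|_{r}$. Let $\mathcal{X}_{r}$ be the Banach space of triples with the norm
\[
\|U\|_{r}=\|h\|_{r}+\|\hat{h}'\|_{r}+\|\phi\|_{r}+\|\phi'\|_{r}+|c|.
\]
We use two radii, $r=\rho$ and $r=\rho/2$. \emph{All maps between these spaces are understood to be defined for both radii, to satisfy the stated bounds for both, and to commute with restriction to the smaller disk.} The map (\ref{16}) is analytic with values in $\mathcal{Y}_{r}$, and
\begin{equation} \label{19}
\|\mathcal{F}(U,\alpha,\epsilon)\|_{r}\leq C_{0}\qquad(\|U\|_{r},\,|\alpha|,\,|\epsilon|<\delta),
\end{equation}
where $\delta\leq1$ and $C_{0}$ are independent of $r$ for small $r$.

The remaining term $\epsilon\vartheta\mathcal{T}U$ in (\ref{15}) is unbounded, and we truncate it. Let $\Pi_{N}$ multiply the coefficient of $z^{k}$ by $1$ for $k\leq N$, by $2-k/N$ for $N<k<2N$, and by $0$ otherwise. This de la Vall\'ee Poussin mean is twice one Fej\'er mean minus another. From this and Bernstein's inequality we have, on $\mathcal{Y}_{r}$,
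\begin{equation} \label{20}
\|\Pi_{N}\|\leq3,\qquad \|\vartheta\Pi_{N}\|\leq6N/r.
\end{equation}

\begin{lemma} \label{lem:ift}
Let $\mathcal{F}$ be any analytic map satisfying (\ref{19}), and let $\mathcal{T}:\mathcal{X}_{r}\to\mathcal{Y}_{r}$ be any bounded linear map depending analytically on $\alpha$. There is a constant $\beta>0$, depending only on $\delta$ and $C_{0}$, with the following property. Suppose that for some linear map $S:\mathcal{Y}_{r}\to\mathcal{X}_{r}$ and some $K\geq1$
\begin{equation} \label{21}
\|S\|\leq K,\qquad \|I-\mathcal{F}'(0)S\|\leq\tfrac{1}{8},\qquad K^{2}\|\mathcal{F}(0)\|_{r}\leq\beta.
\end{equation}
Then there are $\epsilon_{0}>0$ and a slowly varying $U$, with $\|U\|_{\rho}\leq\delta/2$, such that
\begin{equation} \label{22}
\left|\mathcal{F}(U,\alpha,\epsilon)+\epsilon\vartheta\mathcal{T}U\right|\leq C|\epsilon|\left(2|z|/\rho\right)^{N}\qquad\left(|z|<\rho/2,\ N=\lfloor\epsilon_{0}|u|\rfloor\right).
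\end{equation}
\end{lemma}

\begin{proof}
By Cauchy's estimates $\mathcal{F}$ and $\mathcal{F}'$ have a Lipschitz constant $C_{1}=C_{1}(\delta,C_{0})$ for $\|U\|_{r},|\alpha|,|\epsilon|\leq\delta/2$. Take $\beta=\min\{\delta/8,1/(32C_{1})\}$ and $b_{0}=4\beta/K^{2}$. On the ball $\|V\|_{r}\leq b_{0}$, where $\|SV\|_{r}\leq\delta/2$, define
\begin{equation} \label{23}
\Theta_{N}(V)=V-\mathcal{F}(SV,\alpha,\epsilon)-\epsilon\vartheta\Pi_{N}\mathcal{T}SV.
\end{equation}
When $\alpha=0$ and $\epsilon=0$ this has Lipschitz constant at most $\frac{1}{8}+C_{1}K^{2}b_{0}\leq\frac{1}{4}$, and $\|\Theta_{N}(0)\|_{r}\leq b_{0}/4$. By (\ref{20}) there is an $\epsilon_{0}>0$ such that these bounds hold with $\frac{1}{2}$ and $b_{0}/2$ whenever $|\alpha|\leq\epsilon_{0}$ and $|\epsilon|\leq\epsilon_{0}/N$. So $\Theta_{N}$ has a unique fixed point $V_{N}$ in the ball. It is analytic in $(\alpha,\epsilon)$, and is the same for both radii.

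Let $N'\geq N$ and $|\epsilon|\leq\epsilon_{0}/N'$. The function $(\Pi_{N'}-\Pi_{N})\mathcal{T}SV_{N'}$ is uniformly bounded in $|z|<\rho$ and has a zero of order greater than $N$ at the origin. By Schwarz's lemma it is $\mathcal{O}((3/4)^{N})$ in $|z|<3\rho/4$. The contraction property for the smaller radius now gives
\begin{equation} \label{24}
\|V_{N'}-V_{N}\|_{\rho/2}\leq2\left\|\Theta_{N'}(V_{N'})-\Theta_{N}(V_{N'})\right\|_{\rho/2}\leq C(3/4)^{N}.
\end{equation}
Hence $U=SV_{N}$, with $N=\lfloor\epsilon_{0}|u|\rfloor$, is slowly varying by Lemma \ref{lem:slow}. The expression on the left of (\ref{22}) equals $\epsilon\vartheta(I-\Pi_{N})\mathcal{T}U$. This is $\mathcal{O}(\epsilon)$ in $|z|<\rho/2$ and has a zero of order at least $N$, so Schwarz's lemma gives (\ref{22}).
\end{proof}

The passage from exponentially accurate solutions to exact ones in a small disk is a familiar device; see \cite{Sibuya81,CRSS}. The zero of high order in (\ref{22}) allows us to use it even at a regular singularity with resonant exponents.

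\begin{lemma} \label{lem:exact}
Let $A$ and $E$ be analytic in $(z,\alpha)$, with $A$ uniformly bounded and $E$ bounded by the right side of (\ref{22}). If $\sigma=1$, suppose that $A$ tends to a nilpotent matrix as $(z,\alpha,\epsilon)\to0$. Then there is a matrix $H=I+\mathcal{O}(2^{-N})$, analytic in a fixed neighbourhood of $(z,\alpha)=0$, such that $Y=H\tilde{Y}$ takes $\epsilon\vartheta\tilde{Y}=(A+E)\tilde{Y}$ into $\epsilon\vartheta Y=AY$.
\end{lemma}

\begin{proof}
With $H=I+Z$ it suffices to solve
\begin{equation} \label{25}
Z(z)=u\int_{0}^{z}t^{1-\sigma}\left\{AZ-ZA-ZE-E\right\}\frac{dt}{t}.
\end{equation}
For either value of $\sigma$, $z^{1-\sigma}A$ tends to a nilpotent matrix, and such a matrix is arbitrarily small in a suitable operator norm. Choose this norm, and then a neighbourhood with $|z|<\rho/4$, so that $|z^{1-\sigma}A|\leq\epsilon_{0}/12$ for large $|u|$. Give $Z$ the weighted norm $\sup|Z(z)|(2|z|/\rho)^{-N}$. In this norm $\int_{0}^{z}(\cdot)\,dt/t$ is bounded by $1/N$, and $|u|/N\leq2/\epsilon_{0}$. The linear part of (\ref{25}) thus has norm at most $\frac{1}{3}+\mathcal{O}(\epsilon)$, and the free term is bounded. Successive approximation gives an analytic solution with $|Z|\leq C(2|z|/\rho)^{N}\leq C2^{-N}$.
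\end{proof}

\begin{lemma} \label{lem:red}
If the map (\ref{16}) satisfies (\ref{21}), then (\ref{05}) reduces to (\ref{08}).
\end{lemma}

\begin{proof}
Take $U$ from Lemma \ref{lem:ift}, and note that $I+h^{\flat}$ has a bounded inverse. By (\ref{15}) and Hypothesis \ref{hyp}, Lemma \ref{lem:exact} applies with $A=\Lambda M$ and $E=\Lambda\{\mathcal{F}+\epsilon\vartheta\mathcal{T}U\}(I+h^{\flat})^{-1}$. So $H(I+h^{\flat})\Psi(\zeta;c;u)$ is an exact solution of (\ref{05}).

It remains to make $\zeta$ independent of $u$. Write $\phi=\phi^{0}+\epsilon\psi$, where $\phi^{0}$ is the leading coefficient and $\psi$ is slowly varying. Let $\zeta^{t}$ correspond to $\phi^{0}+t\epsilon\psi$. By (\ref{08}) and (\ref{14}), $\Psi(\zeta^{t})=\Gamma(t)\Psi(\zeta^{0})$, where
\[
\frac{d\Gamma}{dt}=\sum_{j\in J}\psi_{j}\Lambda\Omega_{j}\left(\zeta^{t},c,\epsilon\right)\Gamma,\qquad \Gamma(0)=I.
\]
The invertible matrix $\Gamma(1)$ is analytic in $(z,\phi^{0},\psi,c,\epsilon)$, including at $\epsilon=0$. It is therefore slowly varying, and we take $G=H(I+h^{\flat})\Gamma(1)$ and $\zeta=\zeta^{0}$.
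\end{proof}

We turn to the operator $L$. Call a comparison system \emph{admissible} if $J$ is given by (\ref{10}), $B^{0}$ satisfies Hypothesis \ref{hyp}, and the $(2,2)$ block of $\Omega_{j}(\iota(z),0,0)$ is $(B^{0}_{22})^{j}$ for each $j\in J$. By (\ref{11}) a canonical system is admissible whenever its $B^{0}$ satisfies the hypothesis. The next lemma is the reason why finitely many parameters suffice.

\begin{lemma} \label{lem:finite}
For an admissible system and any sufficiently small $\rho$ there are an integer $N$, and a bounded linear map $R\mapsto(h,\phi,P)$ defined on $\mathcal{Y}_{r}$, such that
\begin{equation} \label{26}
R=L(h,\phi,0)+P.
\end{equation}
Here $(h,\phi,0)\in\mathcal{X}_{r}$ and $P$ is a matrix polynomial of degree less than $2N$. The same is true with $L(z^{2}h,z^{2}\phi,0)$ in place of $L(h,\phi,0)$.
\end{lemma}

\begin{proof}
Collect $h_{11}'$, $\phi'$, $h_{12}$, $h_{21}$ and $h_{22}$ into a vector $X$. Then
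\[
L(h,\phi,0)=\Sigma(z)X+\Sigma_{0}(z)(h_{11},\phi),
\]
where the linear maps $\Sigma$ and $\Sigma_{0}$ are analytic in $z$. We claim that $\Sigma(z)$ is surjective for small $z\neq0$. The $(2,2)$ block of $\Sigma X$ is
\[
\left[h_{22},B^{0}_{22}\right]+z^{\sigma}\sum_{j\in J}\phi_{j}'\left(B^{0}_{22}\right)^{j}.
\]
Let $\lambda_{i}$ and $E_{i}$ be the eigenvalues and spectral projections of $B^{0}_{22}$. By Hypothesis \ref{hyp} the powers in the sum span the same space as the $E_{i}$. Also $[E_{i}RE_{k},B^{0}_{22}]=(\lambda_{k}-\lambda_{i})E_{i}RE_{k}$. So this block can be given any value. The $(1,2)$ and $(2,1)$ blocks can next be given any values by means of their terms $h_{12}B^{0}_{22}$ and $-B^{0}_{22}h_{21}$, and finally the $(1,1)$ block by means of $z^{\sigma}h_{11}'$. This proves the claim.

Cramer's rule now provides an integer $k_{0}$ and an analytic linear map $\Xi(z)$ with $\Sigma\Xi=z^{k_{0}}I$ for $|z|\leq\rho$. For $N\geq k_{0}$ take
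\[
P=\Pi_{N}R,\qquad X=z^{-k_{0}}\Xi(R-P),\qquad h_{11}(0)=0,\qquad \phi(0)=0.
\]
By (\ref{20}) and the maximum principle $\|X\|_{r}\leq C\|R\|_{r}$, with $C$ independent of $N$. Since $X$ has a zero of order greater than $N-k_{0}$, Schwarz's lemma and integration show that $\|(h_{11},\phi)\|_{r}\leq C\|R\|_{r}/(N-k_{0}+1)$. Thus for large $N$ the map
\[
R\mapsto L(h,\phi,0)+P=R+\Sigma_{0}(h_{11},\phi)
\]
differs from the identity by at most $\frac{1}{2}$ in norm. Composing with its inverse, which is a Neumann series, gives (\ref{26}). For the last assertion $\Sigma$ is merely multiplied by $z^{2}$, and the proof is the same.
\end{proof}

When $l=\sigma=0$ we can be more precise. For the canonical system of $B=B^{0}+\sum c_{i}C_{i}$, (\ref{12}) and (\ref{18}) give
\begin{equation} \label{27}
LU=\left[h,B^{0}\right]+\frac{d}{dz}\sum_{j=0}^{n-1}\phi_{j}\left(B^{0}\right)^{j}+\sum_{i=1}^{p}c_{i}C_{i}.
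\end{equation}

\begin{lemma} \label{lem:explicit}
Let $L$ be given by (\ref{27}). Let the discriminant $\Delta(z)=\prod_{i<k}(\lambda_{i}-\lambda_{k})^{2}$ of $B^{0}$ vanish to order $\kappa$ at $z=0$, and let $e\geq2\kappa$ be an integer. If $r$ is small, $R\in\mathcal{Y}_{r}$ and $|R|\leq|z|^{e}$, then $R=L(h,\phi,0)$, where $h$ and $\phi$ are analytic in $|z|<r$, depend linearly on $R$, and satisfy
\begin{equation} \label{28}
|h|\leq C|z|^{e-2\kappa},\qquad |\phi|+|z\phi'|\leq C|z|^{e-\kappa+1}.
\end{equation}
The construction and the constant $C$ are independent of $r$.
\end{lemma}

\begin{proof}
Work locally in $z\neq0$, and put $\ell_{i}(\lambda)=\prod_{k\neq i}(\lambda-\lambda_{k})/(\lambda_{i}-\lambda_{k})$, so that $E_{i}=\ell_{i}(B^{0})$. The eigenvalues are bounded, so the denominator is at least a constant times $|\Delta|^{1/2}$ in modulus. The coefficients of $\ell_{i}$ are therefore $\mathcal{O}(|z|^{-\kappa/2})$, and by Cauchy's estimates their derivatives are $\mathcal{O}(|z|^{-1-\kappa/2})$. Integrating along radii, define
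\begin{equation} \label{29}
\xi_{i}(z)=\int_{0}^{z}\tr(E_{i}R)\,dt,\qquad \sum_{j=0}^{n-1}\phi_{j}\lambda^{j}=\sum_{i=1}^{n}\xi_{i}\ell_{i}(\lambda).
\end{equation}
The last sum is unchanged by permuting the eigenvalues. So $\phi$ is single-valued, and it satisfies (\ref{28}).

Let $F=\sum\phi_{j}(B^{0})^{j}=\sum\xi_{i}E_{i}$. Differentiating $E_{k}^{2}=E_{k}$ shows that $E_{i}E_{k}'E_{i}=0$ for all $i$ and $k$. Hence $E_{i}F'E_{i}=\xi_{i}'E_{i}=E_{i}RE_{i}$, and so $R-F'$ has zero diagonal in a basis of eigenvectors. It is also $\mathcal{O}(|z|^{e-\kappa})$. On matrices with zero diagonal the map $h\mapsto[h,B^{0}]$ is annihilated by the polynomial $\prod_{i\neq k}(x-\lambda_{i}+\lambda_{k})$, whose coefficients are analytic in $z$ and whose constant term is $\pm\Delta$. Its inverse there is consequently $\Delta^{-1}$ times a polynomial in the map, with analytic coefficients. Applying this inverse to $R-F'$ gives a single-valued $h$ satisfying (\ref{28}). The singularities of $h$ and $\phi$ at $z=0$ are removable.
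\end{proof}

We can now prove the main result.

\begin{theorem} \label{thm:main}
Under Hypothesis \ref{hyp} there are an integer $d$ and matrix polynomials $C_{1},\ldots,C_{p}$ such that (\ref{05}) reduces, in the sense of Definition \ref{def:red}, to the canonical system of
\begin{equation} \label{30}
B(s,c)=T_{d}M^{0}(s)+\sum_{i=1}^{p}c_{i}C_{i}(s).
\end{equation}
For the system (\ref{01}), if the discriminant of $M^{0}$ vanishes to order $\kappa$ at $z=0$, we can take $d=4\kappa$, and for the $C_{i}$ a basis of the matrix polynomials of degree less than $2\kappa$. With this $d$ we can also take any $C_{i}$ for which each such polynomial has the form (\ref{27}) near $z=0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:red} we need only verify (\ref{21}). The Taylor polynomials of $M^{0}$ are bounded by some constant $C$ in a fixed disk. Take the polydisk that Lemma \ref{lem:can} provides for the bound $C+1$, and fix $\rho$ small compared with it. Apply Lemma \ref{lem:finite} to the canonical system of $M^{0}$, and let the $C_{i}$ be a basis of the polynomials of degree less than $2N$. Then (\ref{26}) gives a bounded right inverse $S$ for the operator $L$ of the canonical system of $M^{0}+\sum c_{i}C_{i}$.

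Now form $\mathcal{F}$ from the canonical system of (\ref{30}), and let $d\to\infty$. For $c$ in a fixed small ball the matrices $\Omega$ are uniformly bounded on the polydisk, so (\ref{19}) holds with $\delta$ and $C_{0}$ independent of $d$. Each Taylor coefficient of $\Omega$ is eventually independent of $d$, and hence $\Omega$ converges locally uniformly to the matrix belonging to $M^{0}+\sum c_{i}C_{i}$. From (\ref{17}) and (\ref{18}), $\mathcal{F}(0)\to0$ and $\mathcal{F}'(0)\to L$ in norm. Thus (\ref{21}) holds for large $d$.

For (\ref{01}) we instead fix $d=4\kappa$ and let $\rho\to0$. The discriminant of $B^{0}=T_{4\kappa}M^{0}$ also vanishes to order $\kappa$. If $R\in\mathcal{Y}_{r}$, the coefficients of $T_{e-1}R$ are at most $r^{-e}\|R\|_{r}$ (we put $T_{-1}R=0$), and
\begin{equation} \label{31}
|R-T_{e-1}R|\leq(e+1)\|R\|_{r}\left(|z|/r\right)^{e}.
\end{equation}
Take $e=2\kappa$. Treat $R-T_{e-1}R$ by Lemma \ref{lem:explicit}, and $T_{e-1}R$ by fixed representations (\ref{27}) of a basis of the polynomials of degree less than $e$. We obtain a right inverse $S$ of $L$ with $K=\mathcal{O}(\rho^{-2\kappa})$. Since $\|B^{0}-M^{0}\|_{\rho}=\mathcal{O}(\rho^{4\kappa+1})$, and $\beta$ is independent of $\rho$, (\ref{17}) shows that (\ref{21}) holds for small $\rho$.
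\end{proof}

The last step, in which the residual is small compared with $K^{-2}$, follows the pattern of Tougeron's implicit function theorem \cite{Tougeron}.

\begin{remark}
For (\ref{01}), substituting (\ref{09}) and letting $u\to\infty$ gives
\begin{equation} \label{32}
G_{0}^{-1}MG_{0}=\sum_{j\in J}\frac{\partial\zeta_{j}}{\partial z}\,\Omega_{j}\left(\zeta,c_{0}(\alpha),0\right).
\end{equation}
For a canonical system each simple eigenvalue $t$ of $\Omega$ satisfies $\partial t/\partial\zeta_{j}=\partial(t^{j})/\partial\zeta_{1}$, and these equations can be solved by characteristics. The eigenvalues $\lambda$ of $M$ are then related to the new variables by
\begin{equation} \label{33}
\lambda\,dz=\sum_{j=0}^{n-1}t^{j}\,d\zeta_{j},\qquad \det\Bigl\{tI-B\Bigl(\sum_{j=1}^{n-1}j\zeta_{j}t^{j-1},c_{0}\Bigr)\Bigr\}=0.
\end{equation}
This is the Liouville transformation of order $n$. For Airy's equation $t^{2}=\zeta_{1}$, and (\ref{33}) becomes the familiar $\int\lambda\,dz=\zeta_{0}\pm\frac{2}{3}\zeta_{1}^{3/2}$.
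\end{remark}

If a comparison system with known solutions is at hand, the following linear test justifies its use.

\begin{theorem} \label{thm:test}
Let (\ref{08}) be admissible, with $B^{0}=M^{0}$. Suppose that every matrix polynomial has the form $LU$, with $h$ and $\phi$ analytic in one fixed disk about $z=0$. Then (\ref{05}) reduces to (\ref{08}).
\end{theorem}

\begin{proof}
Choose $\rho$ small, and less than the radius of this disk. The polynomials $P$ in (\ref{26}) lie in a finite-dimensional space, so $L$ has a bounded right inverse. By (\ref{17}), $\mathcal{F}(0)=0$ and $\mathcal{F}'(0)=L$. Hence Lemma \ref{lem:red} applies.
\end{proof}

The extra variables can be eliminated if the coefficients of the polynomial system are allowed to depend on the points at which the solution is evaluated. Let $W_{M}(b,a)$ be the transition matrix of (\ref{05}), which takes $Y(a)$ to $Y(b)$.

\begin{theorem} \label{thm:two}
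Let $\sigma=0$ and assume Hypothesis \ref{hyp}. There are $\eta>0$ and a matrix polynomial $B(z)$ of fixed degree, whose coefficients are slowly varying functions of $(a,b,\alpha,u)$, such that
\begin{equation} \label{34}
W_{M}(b,a)=\left\{I+\mathcal{O}\left(e^{-\eta|u|}\right)\right\}W_{B}(b,a)
\end{equation}
as $u\to\infty$, uniformly in $\arg(u)$ and for $(a,b,\alpha)$ in a neighbourhood of the origin. For (\ref{01}) the degree can be taken to be at most $4\kappa+4$.
\end{theorem}

\begin{proof}
We use the canonical system of $M(s,\alpha)$ itself, with $\alpha$ as its parameter, and seek a path from $\iota(a)$ to $\iota(b)$ along which it becomes polynomial. Put $q=(z-a)(z-b)$. In (\ref{16}), and in $\mathcal{T}$, replace
\[
h,\quad\phi,\quad c,\quad M\qquad\text{by}\qquad qh,\quad q\phi,\quad\alpha,\quad B=T_{d}M^{0}-P,
\]
where $P$ is a polynomial of bounded degree. The unknown is now $U=(h,\phi,P)$, with $P$ normed by its coefficients, and the parameters are $(a,b,\alpha)$. In place of (\ref{17}) we have $\mathcal{F}(0)=M^{0}-T_{d}M^{0}$ and
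\[
\mathcal{F}'(0)U=L\left(z^{2}h,z^{2}\phi,0\right)+P+\mathcal{F}(0)z^{2}h^{\flat}.
\]
The last part of Lemma \ref{lem:finite} gives (\ref{21}) for large $d$. For (\ref{01}) we use instead (\ref{31}) and Lemma \ref{lem:explicit} with $e=2\kappa+2$. By (\ref{28}) the solutions found there can be divided by $z^{2}$, and we obtain $K=\mathcal{O}(\rho^{-e})$. Thus (\ref{21}) holds with $d=2e$ and $\rho$ small.

Take $U$ from Lemma \ref{lem:ift}. By Lemma \ref{lem:exact}, $H\tilde{Y}$ satisfies $\epsilon Y'=\Lambda BY$, where $\tilde{Y}=(I+qh^{\flat})\Psi(\iota(z)+q\phi)$. At $z=a$ and $z=b$ the function $\tilde{Y}$ agrees with $\Psi(\iota(z))$, which is a solution of (\ref{05}). Hence
\[
W_{M}=H(b)^{-1}W_{B}H(a)=H(b)^{-1}\left\{W_{B}H(a)W_{B}^{-1}\right\}W_{B}.
\]
Gronwall's inequality gives $W_{B}^{\pm1}=\mathcal{O}(e^{C|u||b-a|})$. Since $H=I+\mathcal{O}(2^{-\epsilon_{0}|u|})$, (\ref{34}) follows for small $a$ and $b$.
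\end{proof}

\section{Scalar equations}
\label{sec4}

We now determine how many variables and parameters are needed for
\begin{equation} \label{35}
\sum_{j=0}^{n}a_{j}(z,\alpha)u^{-j}\frac{d^{j}w}{dz^{j}}=0\qquad(a_{n}=1).
\end{equation}
With $Y=(w,\epsilon w',\ldots,\epsilon^{n-1}w^{(n-1)})^{T}$ this is (\ref{01}), and $M^{0}$ is the companion matrix of $\chi(z,\lambda)=\sum a_{j}(z,0)\lambda^{j}$. Let $\kappa$ be the order of the discriminant at $z=0$, let $n_{0}$ be the number of distinct roots of $\chi(0,\lambda)$, and put
\begin{equation} \label{36}
p^{*}=\kappa-n+n_{0}.
\end{equation}

Let $\mathcal{R}=\mathbb{C}\{z\}[\lambda]$, write $\{\chi,F\}=\chi_{z}F_{\lambda}-\chi_{\lambda}F_{z}$, and define
\begin{equation} \label{37}
Q(\chi)=\mathcal{R}\big/\bigl(\chi\mathcal{R}+\{\chi,\mathcal{R}\}\bigr).
\end{equation}
The same quotient governs the microlocal deformations of \cite{CdV,Garay}. Its dimension is given by two classical theorems. At a point of the reduced curve $\chi=0$ above $z=0$, let $\mathcal{R}_{\mathrm{loc}}$ be the ring of convergent power series in two variables. The Milnor number there is $\dim\mathcal{R}_{\mathrm{loc}}/(\chi_{z},\chi_{\lambda})$. By the theorem of Brieskorn and Sebastiani \cite{Brieskorn,Sebastiani}, $\mathcal{R}_{\mathrm{loc}}/\{\chi,\mathcal{R}_{\mathrm{loc}}\}$ is a free $\mathbb{C}\{\chi\}$-module whose rank is this number. By Teissier's lemma \cite[Chap. II, Prop. 1.2]{Teissier}, the number equals $(\chi,\chi_{\lambda})-(\chi,z)+1$, where the brackets denote intersection multiplicities.

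Now $\mathcal{R}/\chi\mathcal{R}$ is the direct sum of the rings $\mathcal{R}_{\mathrm{loc}}/\chi\mathcal{R}_{\mathrm{loc}}$ over the $n_{0}$ points, and the two multiplicities add up to $\kappa$ and $n$, respectively. Hence $p^{*}$ is the total Milnor number, and
\begin{equation} \label{38}
\dim Q(\chi)=p^{*}.
\end{equation}

\begin{lemma} \label{lem:comp}
Let $A(z)$ be analytically similar to the companion matrix of $\chi$, and let $\dot{\chi}[R]$ be the derivative of $\det(\lambda I-A-tR)$ at $t=0$. In a fixed small disk, $R\mapsto\dot{\chi}[R]$ maps the analytic matrices onto the polynomials in $\lambda$ of degree less than $n$ with analytic coefficients, and its kernel consists of the commutators $[h,A]$ with $h$ analytic. Moreover, for $F\in\mathcal{R}$,
\begin{equation} \label{39}
\dot{\chi}\left[\frac{d}{dz}F(z,A(z))\right]\equiv\{\chi,F\}\pmod{\chi}.
\end{equation}
\end{lemma}

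\begin{proof}
Surjectivity follows by varying the last row of the companion matrix. At each $z$ the kernel thus has dimension $n^{2}-n$. It contains the commutators, which form a space of the same dimension because only polynomials in $A$ commute with $A$. Since $h\mapsto[h,A]$ has constant rank, $h$ can be chosen analytically.

For $z\neq0$ the variation of an eigenvalue $\lambda_{i}$ is $\tr(E_{i}R)$, and so $\dot{\chi}[R]=-\chi_{\lambda}\tr(E_{i}R)$ at $\lambda=\lambda_{i}$. For the matrix in (\ref{39}) the trace is $dF(z,\lambda_{i})/dz=F_{z}-F_{\lambda}\chi_{z}/\chi_{\lambda}$, as in the proof of Lemma \ref{lem:explicit}. The two sides of (\ref{39}) therefore agree at every root of $\chi$.
\end{proof}

\begin{theorem} \label{thm:scalar}
\begin{enumerate}
\item[(i)] Let $\tilde{\chi}$ be obtained by truncating the coefficients of $\chi$ at degree $4\kappa$. There are monomials $e_{i}(s,\lambda)$, of degree less than $n$ in $\lambda$ and depending only on $\tilde{\chi}$, such that (\ref{35}) reduces to the canonical system of the companion matrix of
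\begin{equation} \label{40}
\tilde{\chi}(s,\lambda)+\sum_{i=1}^{p^{*}}c_{i}e_{i}(s,\lambda).
\end{equation}
This system has $n$ variables and $p^{*}$ parameters.
\item[(ii)] There is an equation (\ref{35}) with the given $\chi$ that reduces to no comparison system having fewer than $p^{*}$ parameters, whatever its number of variables.
\item[(iii)] Let an integer $d$ be given, together with countably many comparison systems, each having fewer than $n$ variables and any finite number of parameters. Then there is an equation (\ref{35}), independent of $\alpha$, whose coefficients agree with those of $\chi$ up to degree $d$ and which reduces to none of them.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The polynomial $\tilde{\chi}$ has the same $\kappa$ and $n_{0}$ as $\chi$. By (\ref{27}) and Lemma \ref{lem:comp}, $Q(\tilde{\chi})$ is the space of matrix germs modulo those of the form $L(h,\phi,0)$. By Lemma \ref{lem:explicit} it is spanned by monomials of degree less than $n$ in $\lambda$. Choose the $e_{i}$ to be a basis among these; by (\ref{38}) there are $p^{*}$ of them. Every germ then has the form (\ref{27}), and Theorem \ref{thm:main} applies.

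(ii) Take the equation with characteristic polynomial $\chi+\sum\alpha_{i}e_{i}$, where the $e_{i}$ now form a basis of $Q(\chi)$, and suppose that it reduces to (\ref{08}). Complete integrability means that $\epsilon(\vartheta_{k}\Omega_{j}-\vartheta_{j}\Omega_{k})=[\Omega_{k},\Omega_{j}]$. Expanding in powers of $\epsilon$, we see that at $\epsilon=0$ the $\Omega_{j}$ commute, and that $\vartheta_{k}\Omega_{j}-\vartheta_{j}\Omega_{k}$ is the sum of a commutator with $\Omega_{j}$ and one with $\Omega_{k}$.

Let $A(z)$ be the right side of (\ref{32}) at $\alpha=0$. Put $\phi_{k}=\partial\zeta_{k}/\partial\alpha_{i}$ and $F=\sum\phi_{k}\Omega_{k}$, also at $\alpha=0$. The derivative of the right side of (\ref{32}) with respect to $\alpha_{i}$ is
\begin{equation} \label{41}
\frac{dF}{dz}+\sum_{j,k}\zeta_{j}'\phi_{k}\left(\vartheta_{k}\Omega_{j}-\vartheta_{j}\Omega_{k}\right)+\sum_{k=1}^{p}\gamma_{ik}R_{k},
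\end{equation}
where the $\gamma_{ik}$ are constants and $R_{k}=\sum_{j}\zeta_{j}'\,\partial\Omega_{j}/\partial c_{k}$ is independent of $i$. By (\ref{32}), $\dot{\chi}$ takes (\ref{41}) to $e_{i}$.

For $z\neq0$ all the $\Omega_{j}$ are diagonal in a basis of eigenvectors of $A$. The middle term of (\ref{41}) thus has zero diagonal, and is annihilated by $\dot{\chi}$. Next, $F$ commutes with $A$, which has an analytic cyclic vector, so $F$ is a polynomial in $A$ with analytic coefficients. By (\ref{39}) the first term contributes nothing in $Q(\chi)$. Hence the $p$ classes $\dot{\chi}[R_{k}]$ span $Q(\chi)$, and $p\geq p^{*}$.

(iii) Choose the Taylor coefficients of $a_{0},\ldots,a_{n-1}$ of degree greater than $d$ independently and uniformly from the unit disk. Suppose that the equation reduces to a given system with $n'<n$ variables and $p$ parameters. By (\ref{32}), its $n(k-d)$ coefficients of degrees $d+1,\ldots,k$ are fixed analytic functions of $c_{0}$ and of the derivatives of $\zeta$ at $z=0$ up to order $k+1$. These are $n'(k+2)+p$ quantities, which is fewer than $n(k-d)$ when $k$ is large. The image of such an analytic map has measure zero. So each of the given systems serves with probability zero, and almost surely none of them does.
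\end{proof}

For $\chi=\lambda^{2}-z^{k}$ we have $p^{*}=k-1$, which is the number of parameters in Sibuya's comparison equation. For $\lambda^{n}-z$, $\lambda(\lambda^{2}-z)$, $\lambda^{3}-z^{2}$ and $\lambda(\lambda^{2}-z^{2})$ we have $p^{*}=0$, $1$, $2$ and $4$, respectively.

\begin{remark}
The traditional method uses an exponential factor, one change of variable, and a system with polynomial coefficients. The polynomial systems of a given degree, with their coefficients as parameters, then form a comparison system in two variables. By (iii) this method fails for some equations of every order $n\geq3$, whatever finite number of Taylor coefficients is prescribed.
\end{remark}

\section{Inhomogeneous equations}
\label{sec5}

Finally we consider, for $m\geq2$ and with all functions analytic near the origin,
\begin{equation} \label{42}
\sum_{j=0}^{m}a_{j}(z,\alpha)u^{-j}\frac{d^{j}w}{dz^{j}}=f(z,\alpha)e^{ug(z,\alpha)}\qquad(a_{m}=1).
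\end{equation}
The vector $Y=(w,\epsilon w',\ldots,\epsilon^{m-1}w^{(m-1)},e^{ug})^{T}$ satisfies (\ref{01}) with $n=m+1$ and
\begin{equation} \label{43}
M=\begin{pmatrix}A&f\mathbf{e}\\0&g'\end{pmatrix}.
\end{equation}
Here $A$ is the companion matrix of the left side of (\ref{42}), and $\mathbf{e}=(0,\ldots,0,1)^{T}$. We take $\mathfrak{A}$ to be the algebra of matrices with this block triangular shape.

Theorems \ref{thm:main} and \ref{thm:two} apply provided that, for $\alpha=0$, no two among $g'$ and the characteristic roots coincide identically. The resulting polynomial system again represents an inhomogeneous one, now with a polynomial phase in its forcing term. This covers any coalescence of turning points with points of resonance, where $g'$ equals a characteristic root.

In the generic case where all the roots and $g'$ meet at one point, the approximants are explicit. Suppose that
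\begin{equation} \label{44}
a_{j}(0,0)=0\quad(0\leq j<m),\qquad a_{0}'(0,0)=-1,\qquad g'(0,0)=0.
\end{equation}
Any nonzero value of $a_{0}'(0,0)$ can be changed to $-1$ by rescaling $z$. In particular (\ref{02}) is of this type, with $u=\nu$ and $\alpha=(\mu+1)/\nu$.

\begin{theorem} \label{thm:inhom}
Assume (\ref{44}). There are analytic functions $\zeta_{j}(z,\alpha)$, and slowly varying functions $\gamma(\alpha,u)$, $\mathcal{A}_{j}(z,\alpha,u)$ and $\mathcal{G}(z,\alpha,u)$, with the following property. For large positive $u$, for $(z,\alpha)$ in a fixed neighbourhood of the origin, and for each root $\omega$ of $\omega^{m+1}=1$, the function
\begin{equation} \label{45}
w_{\omega}=e^{ug}\Biggl[\mathcal{G}+u\gamma\sum_{j=0}^{m-1}\mathcal{A}_{j}\int_{0}^{\infty\omega}t^{j}\exp\Biggl\{u\Biggl(\sum_{k=1}^{m}\zeta_{k}t^{k}-\frac{t^{m+1}}{m+1}\Biggr)\Biggr\}dt\Biggr]
\end{equation}
is an exact solution of (\ref{42}). The solutions of the homogeneous equation are spanned by the same expressions with $\mathcal{G}=0$, $\gamma=1$, and paths that join two of the points $\infty\omega$.
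\end{theorem}

\begin{proof}
We first rescale. Put $z=\tau^{m}\tilde{z}$, $\alpha=\tau^{m}\tilde{\alpha}$, $\tilde{u}=\tau^{m+1}u$ and $\tilde{w}=\tau^{m+1}w$. This preserves the form of (\ref{42}), and replaces $a_{j}$, $f$ and $g'$ by $\tau^{j-m}a_{j}$, $\tau f$ and $\tau^{-1}g'$. By (\ref{44}) these are analytic in $(\tilde{z},\tilde{\alpha},\tau)$. We may treat $\tau$ as an extra parameter, give it a small positive value at the end, and undo the scaling with $t=\tau\tilde{t}$. It therefore suffices to consider $M^{0}=\diag(A^{0},0)$, where $A^{0}$ is the companion matrix of $\lambda^{m}-z$.

Next we construct the comparison system. Let
\[
\Phi(t,\zeta)=\sum_{k=0}^{m}\zeta_{k}t^{k}-\frac{t^{m+1}}{m+1},\qquad \mathcal{I}_{j}=u\int_{0}^{\infty\omega}t^{j}e^{u\Phi}\,dt.
\]
Then $\epsilon\,\partial\mathcal{I}_{j}/\partial\zeta_{k}=\mathcal{I}_{j+k}$, and integration by parts gives
\begin{equation} \label{46}
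\mathcal{I}_{m+k}=\sum_{j=1}^{m}j\zeta_{j}\mathcal{I}_{j+k-1}+\epsilon k\mathcal{I}_{k-1}+\delta_{k0}e^{u\zeta_{0}}\qquad(k\geq0),
\end{equation}
the middle term being absent when $k=0$. Hence
\begin{equation} \label{47}
\Psi=\left(c\mathcal{I}_{0},\ldots,c\mathcal{I}_{m-1},e^{u\zeta_{0}}\right)^{T}
\end{equation}
satisfies a system (\ref{08}) with $J=\{0,\ldots,m\}$ and one parameter $c$. Its matrices lie in $\mathfrak{A}$ and are polynomial in $(\zeta,c,\epsilon)$. Their diagonal blocks are independent of $c$, and their upper right columns are proportional to $c$. At $\zeta=0$, $\mathcal{I}_{j}$ is $\omega^{j+1}$ times a nonzero number independent of $\omega$. So for $c\neq0$ and $u>0$ the $m+1$ solutions (\ref{47}) are independent. The integrability conditions thus hold in that case, and being polynomial they hold identically.

Let $c=\epsilon=0$. If $\Phi_{t}(t,\zeta)=0$, then by (\ref{46}) the vector $(1,t,\ldots,t^{m-1})^{T}$ is an eigenvector of the upper left block of $\Omega_{k}$, with eigenvalue $t^{k}$. The lower right entry of $\Omega_{k}$ is $\delta_{k0}$. On the axis we have $t^{m}=z$, and hence $\Omega_{k}=(M^{0})^{k}$. The system is therefore admissible, with $B^{0}=M^{0}$.

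To apply Theorem \ref{thm:test} we must solve $LU=R$, where $R\in\mathfrak{A}$ is a polynomial with upper left block $R_{1}$, lower right entry $R_{2}$ and upper right column $R_{3}$. The lower right entry of $LU$ is $\phi_{0}'$, and we take $\phi_{0}=\int_{0}^{z}R_{2}\,dz$.

The upper left block of $\sum\zeta_{k}'\Omega_{k}$ has the eigenvalues $d\Phi(t,\zeta(z))/dz$, where $t$ runs over the critical points. Under the variation $\phi$ of $\zeta=\iota(z)$ these change to first order by $dF/dz$, where
\[
F(t)=\sum_{k=0}^{m}\phi_{k}\left(t^{m}\right)t^{k},\qquad z=t^{m}.
\]
So the characteristic polynomial changes, at $\lambda=t$, by $-mt^{m-1}dF/dz=-F'(t)$. With the notation of Lemma \ref{lem:comp} for $A^{0}$, we choose the polynomials $\phi_{1},\ldots,\phi_{m}$ so that
\begin{equation} \label{48}
\sum_{k=1}^{m}\phi_{k}\left(t^{m}\right)t^{k}=-\phi_{0}\left(t^{m}\right)-\int_{0}^{t}\dot{\chi}[R_{1}]\left(s^{m},s\right)ds.
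\end{equation}
This is possible because the right side is a polynomial that vanishes at $t=0$. What remains of $R_{1}$ is annihilated by $\dot{\chi}$. By Lemma \ref{lem:comp} it is a commutator with $A^{0}$ in a fixed disk, and this determines the upper left block of $h$.

If $y$ is the upper right column of $h$, that of $LU$ is $c\mathbf{e}-A^{0}y$. Since $A^{0}y=(y_{2},\ldots,y_{m},zy_{1})^{T}$, this can be made equal to $R_{3}$ with a polynomial $y$.

Theorem \ref{thm:test} now gives solutions $Y=G\Psi$, with $G\in\mathfrak{A}$. The last component $G_{nn}e^{u\zeta_{0}}$ satisfies $v'=ug'v$, and so it is a nonzero multiple of $e^{ug}$, the factor being independent of $z$. On dividing $Y$ by this factor and taking the first component we obtain (\ref{45}), with
\[
\gamma=c,\qquad \mathcal{A}_{j}=G_{1,j+1}/G_{nn},\qquad \mathcal{G}=G_{1n}/G_{nn}.
\]
These are slowly varying, since $G_{0}$ is invertible and block triangular. Finally, integrals along paths joining two of the points $\infty\omega$ give vectors $(\mathcal{I}_{0},\ldots,\mathcal{I}_{m-1},0)^{T}$ that satisfy the comparison system for every $c$ and span a space of dimension $m$. They provide the homogeneous solutions.
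\end{proof}

When $m=2$, $\omega=1$ and $\zeta_{2}=0$, the two integrals in (\ref{45}) are $\pi u^{-1/3}\mathrm{Hi}(u^{2/3}\zeta_{1})$ and $\pi u^{-2/3}\mathrm{Hi}'(u^{2/3}\zeta_{1})$, and we recover the form of the Scorer function expansions of \cite{Dunster20,Dunster21}. For $\zeta_{2}\neq0$ a shift of $t$ expresses them by incomplete Airy functions \cite[Sect. 9.14]{DLMF}. The additional Liouville variable accounts for the phase of the forcing term, and keeps the expansion uniform as the point of resonance passes through the turning point.

\end{document}
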